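\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Non-singular cosmology with arbitrary anisotropy in non-relativistic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known bounces of Ho\v{r}ava-type gravity can be destroyed by shear or stiff matter. We show that this does not happen for an open set of couplings once the potential contains eight spatial derivatives. Every Bianchi IX solution without axial symmetry then exists for all time, whatever its initial anisotropy. The matter may be ultra-stiff. For fluids that include dust, and under a positivity condition on the lower-order terms, almost every solution is cyclic if $\Lambda\le0$. If $\Lambda>0$, almost every solution is causally geodesically complete, and is either cyclic or connects two de Sitter phases. The axisymmetric exception is unavoidable, and six derivatives do not suffice if the leading potential is bounded below.
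\end{abstract}

\maketitle

\section{Introduction}

A mechanism that removes the cosmological singularity should not depend on special initial conditions. Ho\v{r}ava gravity \cite{Horava} offers a simple candidate. Its action is quadratic in time derivatives and contains up to $2z$ spatial derivatives. By power counting it is renormalizable for $z=3$ and super-renormalizable for $z>3$ \cite{Horava,CLS}. In a curved Friedmann--Robertson--Walker (FRW) universe the higher curvature terms can act as a negative energy density and cause a bounce \cite{Calcagni,KK,Brandenberger}. Cai and Saridakis \cite{CS} used the terms quadratic in curvature to obtain both bouncing and cyclic universes. Their solutions are exactly isotropic, and their bounce mechanism requires an equation of state $w<1/3$.

Later work examined how much of this survives anisotropy. The stability of non-singular FRW solutions has been studied at linear order \cite{MMK,MFM}, and bouncing Bianchi IX orbits are known \cite{MMK,MS}. However, Misonoh, Maeda and Kobayashi \cite{MMK} found numerically that large anisotropy leads to a big crunch for $z=3$; see also \cite{Bakas}. Rigorous work on the Bianchi IX dynamics of these theories describes the approach to the singularity \cite{HLU,BBL}. General results on the absence of singularities have been obtained in other frameworks, such as effective loop quantum cosmology \cite{SS} and limiting-curvature gravity \cite{CM}, which make the kinetic part of the theory non-polynomial.

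Scaling suggests taking $z>3$. Mukohyama \cite{Mukohyama} observed that the FRW curvature term $a^{-2z}$ then outgrows even Lifshitz radiation, which scales as $a^{-z-3}$ (see also \cite{Rama}). It also outgrows free shear, as the scalar field does in ekpyrotic contraction \cite{EWST}. This counting does not establish a bounce. If gravitons are stable, the leading potential is positive at large anisotropy, where it speeds up the collapse. Moreover, the shape of the universe can escape along three canyons, in which the potential at fixed volume tends to zero.

In the present work we overcome both difficulties and prove that singularity avoidance holds for all Bianchi IX initial data outside the axisymmetric set, which has codimension two. We know of no earlier result of this kind in Ho\v{r}ava gravity.

Section \ref{sec:model} introduces the class of theories and an explicit member. Section \ref{sec:evol} proves the absence of singularities (Theorem \ref{th:main}), derives the cyclic behavior (Theorem \ref{th:cyc}), and shows that the main hypotheses are needed. Section \ref{sec:fluct} treats gravitational waves, and Section \ref{sec:concl} concludes.

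\section{A super-renormalizable model of non-relativistic gravity}
\label{sec:model}

\subsection{Action and field equations}

We consider the action
\begin{equation}
I=\frac{1}{16\pi G}\int dt\,d^3x\,\sqrt g\,N\left(K_{ij}K^{ij}-\lambda K^2-\mathcal V\right)+I_m,
\qquad
\mathcal V=2\Lambda+\sum_{j=1}^z\mathcal V_j ,
\end{equation}
with $\lambda>1/3$ and $\mathcal V_1=-R$. Each $\mathcal V_j$ is an \emph{invariant of order $2j$}: a linear combination of complete metric contractions of the spatial Ricci tensor and its covariant derivatives, with $2j$ derivatives of the metric in total. The value $\lambda=1$ of general relativity is allowed. Our explicit example has $z=4$ and
\begin{equation}\label{model}
\mathcal V=2\Lambda-R+\ell^6\left(\Delta R_{ij}\,\Delta R^{ij}-\gamma R^4\right),
\qquad \frac1{96}<\gamma<24 ,
\end{equation}
where $\Delta$ is the spatial Laplacian and $\ell$ is a length.

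The Bianchi IX metric is $ds^2=-dt^2+\sum_i a_i^2(\sigma^i)^2$, with $d\sigma^1=-\sigma^2\wedge\sigma^3$ and cyclically. In Misner variables,
\[
a_{1,2}=a\,e^{\beta_+\pm\sqrt3\beta_-},\qquad a_3=a\,e^{-2\beta_+},\qquad a=e^\alpha,\qquad H=\dot\alpha .
\]
We call a solution \emph{axisymmetric} if two of the $a_i$ coincide at all times, and \emph{triaxial} otherwise.

The matter consists of finitely many comoving fluids and homogeneous canonical scalar fields. The fluids have non-negative densities and constant $w\in[-1,w_*]$, where
\begin{equation}\label{wstar}
1\le w_*<\tfrac23z-1 .
\end{equation}
The scalars have smooth non-negative potentials. The totals therefore obey $\rho\ge0$ and $-\rho\le p\le w_*\rho$. For $z=4$ any $w<5/3$ is allowed, including the value $4/3$ of Lifshitz radiation. Vacuum is allowed too.

Set $8\pi G=3$, $\kappa=(3\lambda-1)/2$, $V=\mathcal V/6$, $V_j=\mathcal V_j/6$ and $V_0=\Lambda/3$. From here on, $\nabla=(\partial_+,\partial_-)$ is the gradient in the $\beta$-plane at fixed $\alpha$. The field equations are (cf.\ \cite{MMK})
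\begin{align}
\kappa H^2&=|\dot\beta|^2+V+\rho, \label{con}\\
\ddot\beta+3H\dot\beta&=-\tfrac12\nabla V, \label{beta}\\
\kappa\dot H&=-3|\dot\beta|^2+\tfrac12\partial_\alpha V-\tfrac32(\rho+p). \label{Hdot}
\end{align}
They are the same in the projectable and non-projectable versions of the theory. Since $\partial_\alpha V_j=-2jV_j$, for any number $q$ we have
\begin{equation}\label{qid}
\kappa(\dot H+qH^2)=(q-3)|\dot\beta|^2+\sum_{j=0}^z(q-j)V_j+q\rho-\tfrac32(\rho+p).
\end{equation}

\subsection{Structure of the potential}

The structure constants of the orthonormal frame $e_i$ are $n_i=a_i^2/a^3$, that is
\[
n_{1,2}=\nu\,e^{\pm2\sqrt3\beta_-},\qquad \nu=e^{-\alpha+2\beta_+},\qquad n_3=e^{-\alpha-4\beta_+}.
\]
Let $\mu_i=\frac12(n_1+n_2+n_3)-n_i$. The covariant derivative along $e_i$ acts on left-invariant tensors as $\mu_iJ_i$, where $J_i$ generates rotations about $e_i$. The Ricci eigenvalues are $r_1=2\mu_2\mu_3$ and cyclically \cite{Milnor}. An invariant $P$ of order $2j$ is thus a symmetric homogeneous polynomial of degree $2j$ in the $n_i$. We write it as a polynomial in $S$, $D^2$ and $n$, where
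\[
S=n_1+n_2,\qquad D=n_1-n_2,\qquad n=n_3 .
\]
For example, $R=Sn-\frac12n^2-\frac12D^2$.

When $D=0$, rotations about $e_3$ are isometries, so $J_3$ annihilates the Ricci tensor and all its derivatives. Each covariant derivative then contributes a factor $\mu_1=\mu_2=n/2$, and the Ricci eigenvalues are $(Sn-n^2)/2$ and $n^2/2$. Hence $P|_{D=0}$ is a polynomial in $Sn$ and $n^2$. It follows that
\begin{equation}\label{normal}
P=\xi\,(Sn)^j+\zeta\,D^2S^{2j-2}+\cdots ,
\end{equation}
where each omitted monomial is one of the two displayed monomials times $(n/S)^k(D/S)^{2l}$, with $k,l\ge0$ and $k+l\ge1$.

We shall use three conditions on a term $V_j$.
\begin{itemize}
\item[(C1)] The polynomial $V_j(n_1,n_2,0)/D^2$ is positive for $n_1,n_2\ge0$, $S>0$. In particular $\zeta>0$.
\item[(C2)] $\xi<0$.
\item[(C3)] The function $W_j(\beta)=a^{2j}V_j$ is negative at each of its critical points.
\end{itemize}
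Geometries with $n_3=0$ are circularly polarized gravitational waves on flat space, and (C1) gives them positive potential energy. Condition (C2) makes the term negative on $S^2\times\mathbb R$. Condition (C3) says that no shape can be at rest with non-negative potential.

We call a theory \emph{admissible} if $z\ge4$ and $V_z$ satisfies (C1)--(C3). The terms $V_2,\dots,V_{z-1}$ and $\Lambda$ are unrestricted.

The Einstein term $V_1$ also satisfies (C1)--(C3). The first two are immediate. For the third, $\partial_+R=-2n(S-2n)-2D^2$ is negative for $n_1\ge n_2\ge n_3$, except at the isotropic point, where $R>0$.

To measure the size of the curvature, label the axes so that $n_1\ge n_2\ge n_3$ and put
\[
M_j=(Sn)^j+D^2S^{2j-2},\qquad L^2=a_1^2+a_2^2+a_3^2 .
\]
Then $L\ge a$, $L^{-2j}\le M_j$, and $M_j\le2M_z^{j/z}$ for $j\le z$. The \emph{canyons} of width $\delta$ are the region $\{\beta_+>1/\delta,\ |\beta_-|<\delta\}$ and its two images under permutations of the axes. Inside a canyon $Sn\asymp L^{-2}$, and outside the canyons $M_j\asymp S^{2j}$. Here $\asymp$ means that the ratio lies between positive constants. Below, $c$ and $C$ denote positive constants that may change from line to line, and $x_-=\max(-x,0)$.

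\begin{lemma}\label{lem:pot}
\emph{(i)} Every invariant $P$ of order $2k$ obeys $|P|\le CM_k$.

\emph{(ii)} If $V_j$ satisfies \emph{(C1)}, then $V_j\ge cM_j-CL^{-2j}$.

\emph{(iii)} If $V_j$ satisfies \emph{(C1)--(C3)}, there is a smooth vector field $X(\beta)$, bounded and with bounded derivative, such that
\begin{equation}\label{virial}
X\cdot\nabla V_j+(V_j)_-\ge cM_j,\qquad |X\cdot\nabla P|\le CM_k .
\end{equation}
In each sufficiently narrow canyon, $X$ is the outward unit vector along the axis and $X\cdot\nabla V_j\ge cM_j$.
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{normal}). The operator $\partial_+$ multiplies each monomial by a constant, which is $-2j$ and $4j$ for the two leading ones. In a narrow canyon the omitted monomials are small compared with $M_j$. There (C1) gives (ii), and (C1) with (C2) gives $\partial_+V_j\ge cM_j$.

Next take a point outside the canyon with $n_3<\eta(n_1+n_2)$. For small $\eta$ the ratio $|D|/S$ is bounded below, and (C1) gives
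\[
V_j\ge cS^{2j},\qquad \partial_+V_j=4jV_j-6n\,\partial V_j/\partial n_3\ge cS^{2j}.
\]
So (ii) and $\partial_+V_j\ge cM_j$ hold in the whole strip $n_3<\eta(n_1+n_2)$. The same holds in the two permuted strips, with the corresponding axial unit vectors $X_1,X_2$ in place of $X_3=(1,0)$. Outside the strips $\beta$ is bounded and $M_j\asymp L^{-2j}$, which completes (ii).

The three strips and the open interior cover the closed triangle of ratios $(n_1:n_2:n_3)$. Take a subordinate smooth partition of unity $\chi_1,\chi_2,\chi_3,\chi_0$ on this triangle, and set
\[
X=\chi_0\nabla W_j+\sum_{i=1}^3\chi_iX_i .
\]
The $\chi$'s have bounded $\beta$-derivatives, and $\chi_0$ has compact support in the $\beta$-plane. We have
\[
X\cdot\nabla V_j\ge\chi_0\,a^{-2j}|\nabla W_j|^2+c(1-\chi_0)M_j .
\]
The first inequality in (\ref{virial}) now follows from (C3) and compactness. Near the point $(1:1:0)$ only $\chi_3$ is nonzero, so $X=X_3$ in a narrower canyon. The second inequality follows from (\ref{normal}) inside the canyons and from $M_k\asymp S^{2k}$ outside.
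\end{proof}

\begin{proposition}\label{prop:ex}
The model \emph{(\ref{model})} is admissible. Admissibility is an open condition on the couplings.
\end{proposition}

\begin{proof}
Let $b_3=\mu_3^2(r_1-r_2)=2\mu_3^3(\mu_2-\mu_1)$ and cyclically. From $\Delta=\sum_i\mu_i^2J_i^2$ we get $(\Delta R)_{11}=2(b_2-b_3)$ and cyclically. Therefore
\[
T\equiv\Delta R_{ij}\Delta R^{ij}=2(2b_3-b_1-b_2)^2+6(b_1-b_2)^2 .
\]
With $u=S-n$ we have $2\mu_{1,2}=n\mp D$ and $2\mu_3=u$, which gives
\begin{gather*}
T=\tfrac18f_1^2+\tfrac38f_2^2,\qquad R=un+\tfrac12n^2-\tfrac12D^2,\\
f_1=D\left[2u^3+n^2(3u-2n)+(u+2n)D^2\right],\qquad
f_2=n^3(u-n)+3unD^2+D^4 .
\end{gather*}
It suffices to work in the sector $n_1\ge n_2\ge n_3$, where $D\ge0$ and $u\ge n+D$.

At $n=0$ we have $T\ge\frac12D^2S^6$ and $T\ge\frac32D^8=24R^4$. Hence (C1) holds for $\gamma<24$. Since $T|_{D=0}=\frac38n^6(S-2n)^2$, the coefficient $\xi$ of $T-\gamma R^4$ is $-\gamma$, which is (C2).

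For (C3), first let $D=0$ and $x=2n/S\in(0,1]$. The identity $(4-x)^2-48x(1-x)=(4-7x)^2$ gives
\[
\frac{T}{R^4}=24\left[\frac{x(1-x)}{(4-x)^2}\right]^2\le\frac1{96}.
\]
So $T-\gamma R^4<0$ on this axis. Now let $D>0$ and $\partial=\partial_-/(2\sqrt3)$. Then $\partial n=0$, $\partial u=D$ and $\partial D=S\ge u$. Dropping the non-negative terms that contain $n$, we find
\[
f_1\ge3uD^3,\quad \partial f_1\ge2u^4+9u^2D^2+D^4\ge12D^4,\quad f_2\ge D^4,\quad \partial f_2\ge4uD^3 .
\]
Thus $\partial T\ge12uD^7$. Also $\partial R=-uD$ and $R\ge-D^2/2$. It follows that $\partial(T-\gamma R^4)\ge(12-\gamma/2)uD^7>0$, so there is no critical point with $D>0$.

Finally, (C1) and (C2) are open conditions. By Lemma \ref{lem:pot}, the first inequality in (\ref{virial}) survives, with the same $X$, when a small invariant of order $2z$ is added to $V_z$. That inequality implies (C3).
\end{proof}

\section{Cosmological evolutions}
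\label{sec:evol}

\subsection{Absence of singularities}

Throughout this subsection the theory is admissible. We write $m=z-3>0$ and $M=M_z$, and define
\begin{equation}
Q=1+H^2+L^{-2z}.
\end{equation}
Lemma \ref{lem:Q} below shows that $Q$ controls the shear, the spatial curvature and the matter density.

\begin{theorem}\label{th:main}
In an admissible theory, every triaxial Bianchi IX solution exists and is smooth for all $t\in\mathbb R$. Moreover, there is a constant $Q_*$, depending only on the couplings and on $w_*$, such that every triaxial solution either has $H>0$ for all large $t$, or has $Q<Q_*$ at arbitrarily late times. The time-reversed statement also holds.
\end{theorem}

Thus no scale factor vanishes, and no curvature invariant diverges, at any finite time. The mechanism is visible in vacuum with $V=V_z$. There (\ref{qid}) reads $\kappa\,d(a^zH)/dt=m\,a^z|\dot\beta|^2$, so for $z>3$ the shear itself reduces the rescaled contraction rate. The proof strengthens this identity with a virial term, and then excludes escape along the canyons.

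Let $t_+\le\infty$ be the future end of the maximal interval of existence.

\begin{lemma}\label{lem:Q}
We have $Q\asymp1+|\dot\beta|^2+M+\rho$, $|\dot H|\le CQ$, $|\dot Q|\le CQ^{3/2}$ and
\begin{equation}\label{div}
\int^{t_+}\sqrt Q\,dt=\infty .
\end{equation}
If $t_+<\infty$, then $Q\to\infty$ as $t\to t_+$, and $H\le0$ at times arbitrarily close to $t_+$.
\end{lemma}

\begin{proof}
The terms of order below $2z$ are $O((1+M)^{1-1/z})$. Lemma \ref{lem:pot} therefore gives
\[
cM-C(1+L^{-2z})\le V\le C(1+M).
\]
With (\ref{con}) and $L^{-2z}\le M$, this proves the first claim. The derivative bounds follow from (\ref{Hdot}) and $|\dot L/L|\le|H|+2|\dot\beta|$.

If the integral (\ref{div}) were finite, then $t_+$ would be finite and $\ln Q$ bounded. All variables would stay in a compact set, and the solution would extend past $t_+$. If $t_+<\infty$, the Lipschitz function $Q^{-1/2}$ has a limit at $t_+$, and (\ref{div}) forces this limit to be zero.

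Suppose finally that $t_+<\infty$ and $H>0$ near $t_+$. Then $L\ge a$ is bounded below. Lemma \ref{lem:pot}(ii) gives $\partial_\alpha V\le C(1+L^{-2z})$, so $\dot H$ is bounded above by (\ref{Hdot}). Hence $Q$ is bounded, a contradiction.
\end{proof}

\begin{lemma}\label{lem:G}
Let $X$ be the vector field of Lemma \ref{lem:pot} for $j=z$. For each sufficiently small $\epsilon>0$ there is a $Q_*$ such that
\[
\mathcal G=a^z\left(-\kappa H+\epsilon X\cdot\dot\beta\right)
\]
satisfies $\dot{\mathcal G}\le-c\,a^zQ$ whenever $Q\ge Q_*$.
\end{lemma}

\begin{proof}
Equations (\ref{beta}) and (\ref{qid}), with $q=z$, give
\begin{align*}
a^{-z}\dot{\mathcal G}={}&-m|\dot\beta|^2-\left[z\rho-\tfrac32(\rho+p)\right]-\sum_{j<z}(z-j)V_j\\
&+\epsilon\left[mHX\cdot\dot\beta-\tfrac12X\cdot\nabla V+\dot\beta\cdot(\dot\beta\cdot\nabla)X\right].
\end{align*}
By (\ref{wstar}), the first bracket is at least $c\rho$. The lower-order terms and their derivatives along $X$ are $O(Q^{1-1/z})$. The constraint gives $(V_z)_-\le|\dot\beta|^2+\rho+CQ^{1-1/z}$, so (\ref{virial}) implies
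\[
X\cdot\nabla V\ge cM-|\dot\beta|^2-\rho-CQ^{1-1/z}.
\]
Also $\epsilon m|HX\cdot\dot\beta|\le\frac m4|\dot\beta|^2+C\epsilon^2Q$. For small $\epsilon$ we obtain
\[
a^{-z}\dot{\mathcal G}\le-c\epsilon\left(|\dot\beta|^2+\rho+M\right)+C\epsilon^2Q+CQ^{1-1/z},
\]
with constants independent of $\epsilon$. Now use Lemma \ref{lem:Q}, fix $\epsilon$ small, and take $Q_*$ large.
\end{proof}

\begin{lemma}\label{lem:canyon}
Suppose that a curve $\beta(s)$ satisfies $\int^\infty\left(|d\beta/ds|^2+a^{2j}M_j\right)ds<\infty$ for some $j\ge1$. Then, after relabeling the axes, $\beta_+\to\infty$ and $\beta_-\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The function $a^{2j}M_j$ depends only on $\beta$. Since $aS\ge2$, it has a positive lower bound outside the canyons of any given width $\delta$. For large $s$, the interval $[s,s+1]$ therefore contains a point at which $\beta$ lies in a canyon of width $\delta/2$. By the Cauchy--Schwarz inequality, $\beta$ changes by $o(1)$ on this interval. So $\beta$ eventually stays in the canyons of width $\delta$. These are disjoint, and $\delta$ is arbitrarily small.
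\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We show that no triaxial solution has both of the following properties:
\begin{itemize}
\item $Q\ge Q_*$ on a final interval $[t_0,t_+)$;
\item $H\le0$ at times arbitrarily close to $t_+$.
\end{itemize}
By Lemma \ref{lem:Q} this implies $t_+=\infty$, and it also gives the stated alternative. The past follows by time reversal. We choose small constants $\epsilon\le\kappa$ and $\theta\le m/(5z)$ first, and a large $Q_*$ last. Suppose that both properties hold.

\emph{Step 1: the volume tends to zero.}
For $Q\ge2$, Lemma \ref{lem:Q} gives $|\dot\beta|\le C(|H|+a^{-z})$. Whenever $H\le0$ we thus have $\mathcal G\ge(\kappa-C\epsilon)a^z|H|-C\ge-C$. Since $\mathcal G$ decreases, it is bounded below, and Lemma \ref{lem:G} yields
\begin{equation}\label{int}
\int^{t_+}a^zQ\,dt<\infty .
\end{equation}
Define a time $s$ by $ds=a^{-z}dt$. By (\ref{div}), (\ref{int}) and the Cauchy--Schwarz inequality, $s\to\infty$.

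Since $|d(a^z)/dt|\le za^zQ$, the scale factor has a finite limit. A positive limit would make $Q$ integrable, contrary to (\ref{div}). Hence $a\to0$.

Moreover, $\int\mathcal G^2ds\le C\int a^zQ\,dt<\infty$. So $\mathcal G$ decreases strictly to zero, and is therefore positive.

\emph{Step 2: the solution escapes along a canyon.}
Equation (\ref{int}) bounds $\int(|d\beta/ds|^2+a^{2z}M)\,ds$. By Lemma \ref{lem:canyon} we may assume that $\beta_+\to\infty$ and $\beta_-\to0$. In particular $\nu\to\infty$ and $n/\nu\to0$. From now on we consider only times close enough to $t_+$. Then $X=(1,0)$, and
\begin{equation}\label{cone1}
\kappa H<\epsilon\dot\beta_+,\qquad \partial_+V\ge cM-C .
\end{equation}

\emph{Step 3: a lower bound on $\dot\beta_+$.}
Put $y=\dot\beta_++\min(1,\theta|H|)$. We claim that $y$ strictly decreases wherever $y\le0$. At such a time $\dot\beta_+\le0$, so $H<0$ by (\ref{cone1}), and (\ref{beta}) gives
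\[
\ddot\beta_+\le-3|H||\dot\beta_+|-cM+C .
\]
If $\theta|H|>1$, then $|\dot\beta_+|\ge1$ and $\dot y\le-3|H|-cM+C$. This is negative because $1+H^2+M\ge Q_*$.

If $\theta|H|\le1$, then $Q\le2M$ for $Q_*\ge2(1+\theta^{-2})$. The upper derivative of $y$ is then at most
\[
\ddot\beta_++\theta|\dot H|\le-cM+C+C\theta M,
\]
which is again negative. This proves the claim.

If $y$ were ever non-positive, $\dot\beta_+$ would stay non-positive afterwards, contrary to $\beta_+\to\infty$. Therefore
\begin{equation}\label{cone2}
\dot\beta_+>-\theta|H| .
\end{equation}

\emph{Step 4: the transverse energy cannot decay.}
Let a prime denote $d/d\tau$, where $d\tau=a^{-3}dt$. Define
\[
U=a^6\left[V(\alpha,\beta_+,\beta_-)-V(\alpha,\beta_+,0)\right],\qquad E=\beta_-'^{\,2}+U .
\]
Then (\ref{beta}) gives $\beta_-''=-\frac12\partial_-U$. The potential is even in $\beta_-$, and homogeneity of each $V_j$ gives
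\[
U=e^{-2m\alpha+4z\beta_+}\,\beta_-^2\,F(\beta_-,\,n/\nu,\,\nu^{-2}),
\]
with $F$ analytic. By (C1), $F(0,0,0)>0$. All three arguments of $F$ tend to zero, so $0\le U\le Ca^6M$ and
\[
\partial_\alpha U=(-2m+o(1))U,\qquad \partial_+U=(4z+o(1))U,\qquad \beta_-\partial_-U=(2+o(1))U .
\]
Consequently
\[
\dot E=U\left[(-2m+o(1))H+(4z+o(1))\dot\beta_+\right].
\]
For $H\le0$, the bracket is at least $(m-5z\theta)|H|\ge0$ by (\ref{cone2}). For $H>0$, it is at least $(3z\kappa/\epsilon-3m)H\ge0$ by (\ref{cone1}). So $E$ is non-decreasing.

If $E$ vanished at some time, then $\beta_-=\dot\beta_-=0$ there, and the solution would be axisymmetric by uniqueness. Hence $E\ge E_0>0$.

\emph{Step 5: contradiction.}
From (\ref{beta}), (\ref{cone1}) and Step 4, for some $c_1>0$,
\[
\beta_+''\le-c_1U+Ca^6,\qquad
\tfrac12(\beta_-^2)''=E-U-\tfrac12\beta_-\partial_-U\ge E_0-3U .
\]
The first inequality shows that $\tau\to\infty$, since otherwise $\beta_+$ would be bounded above. Combining the two, and using $a\to0$, we get
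\[
\left(\tfrac12\beta_-^2-\frac{3}{c_1}\beta_+\right)''\ge E_0-Ca^6\ge\tfrac12E_0 .
\]
The expression in parentheses must then tend to $+\infty$. By Step 2 it tends to $-\infty$.
\end{proof}

\subsection{Cyclic universes}

We now determine the long-time behavior. Call a solution \emph{cyclic} if $H$ takes both signs at arbitrarily late and at arbitrarily early times. Its volume then passes through infinitely many bounces and turnarounds.

In this subsection the matter consists of fluids with $0\le w\le w_*$, one of which is dust. A massless scalar counts as a fluid with $w=1$. We fix the constants $\rho\,a^{3(1+w)}$ of the fluids other than dust. The data $(\alpha,\beta,H,\dot\beta)$ then range over the open subset of $\mathbb R^6$ on which (\ref{con}) gives a positive dust density. ``Almost every'' refers to Lebesgue measure on this set.

\begin{theorem}\label{th:cyc}
Consider an admissible theory in which every nonzero $V_j$, $j\ge1$, satisfies \emph{(C1)}. The model \emph{(\ref{model})} is an example.

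\emph{(i)} If $\Lambda\le0$, almost every solution is cyclic.

\emph{(ii)} If $\Lambda>0$, almost every solution is timelike and null geodesically complete. It is either cyclic, or asymptotically de Sitter at both ends, in the sense that $H\to\pm\sqrt{\Lambda/3\kappa}$ and $\dot\beta\to0$ as $t\to\pm\infty$.
\end{theorem}

The proof combines Theorem \ref{th:main} with Hopf's recurrence argument \cite{Hopf}. At large volume it uses Wald's no-hair argument \cite{Wald} and an analogue of the Lin--Wald recollapse theorem \cite{LW}. We give the details, since the field equations differ from Einstein's.

\begin{proof}
\emph{Step 1: recurrence or escape.}
The evolution is Hamiltonian, with Hamiltonian $-a^3\rho_{\rm dust}$. It preserves the Liouville measure $d\mu=a^9\,d\alpha\,d^2\beta\,dH\,d^2\dot\beta$. By Theorem \ref{th:main}, the flow $\Phi_t$ is complete on the invariant full-measure set of triaxial data.

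The sets $B_k=\{a\le k,\ Q\le k\}$ have finite measure. Indeed, $H$, $\dot\beta$ and $a^{2z}M$ are bounded on $B_k$. The last bound confines $\beta$ to a bounded region together with three horns $|\beta_-|\le Ce^{-2z\beta_+}$, whose area is finite.

Let $A$ be a set whose images under $\Phi_i$, $i\in\mathbb Z$, are disjoint. Then
\[
\int_Ad\mu(x)\int_{\mathbb R}dt\;1_{B_k}(\Phi_tx)
=\int_0^1dt\sum_i\mu\left(\Phi_iA\cap\Phi_{-t}B_k\right)\le\mu(B_k).
\]
So almost every point of $A$ spends a finite total time in each $B_k$. By Lemma \ref{lem:Q}, every visit to $B_k$ is accompanied by a stay of fixed duration in $B_{2k}$. Hence $a+Q\to\infty$ as $t\to\pm\infty$ for almost every point of $A$.

The points that fail to be recurrent in some time direction are covered by countably many such sets $A$. To see this, take for each set $O$ of a countable open base the points of $O$ whose forward iterates never return to $O$, and likewise for backward iterates.

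Thus almost every solution is either recurrent in both directions, or \emph{escapes}, meaning that $a+Q\to\infty$ in both directions. A recurrent solution with non-constant $a$ is cyclic, and solutions with constant $a$ form a null set. It remains to study escaping solutions as $t\to+\infty$.

\emph{Step 2: escaping solutions with $\Lambda\ne0$.}
Lemma \ref{lem:pot}(ii) now applies to every nonzero $V_j$. With $p\ge0$, equations (\ref{con}) and (\ref{Hdot}) give
\begin{equation}\label{wald}
\kappa\dot H\le V_0-\kappa H^2+h(a),\qquad \kappa H^2\ge V_0+|\dot\beta|^2-h(a),
\end{equation}
where $h(a)=C(a^{-2}+a^{-2z})$.

If $H>0$ at all late times, the first inequality bounds $H$, and hence $Q$. Together with Theorem \ref{th:main}, this shows that $\liminf Q<\infty$ in all cases. So $a$ is unbounded on an escaping solution. In particular $H>0$ at arbitrarily late times.

If $\Lambda>0$, the second inequality shows that $H$ cannot vanish at large $a$. The solution therefore expands forever and $a\to\infty$. The first inequality gives $\limsup\kappa H^2\le V_0$. The second then gives $\kappa H^2\to V_0$ and $\dot\beta\to0$.

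If $\Lambda\le0$, we must exclude the possibility that $H\ge0$ at all late times, in which case $a\to\infty$. For $\Lambda<0$ this is impossible, because (\ref{wald}) gives $\kappa\dot H\le V_0/2<0$ at late times.

\emph{Step 3: recollapse for $\Lambda=0$.}
Suppose that $H\ge0$ and $a\to\infty$. Take $X$ from Lemma \ref{lem:pot} with $j=1$. Let $\sum'$ run over those $j\ge2$ for which $V_j\neq0$, and put
\[
Z=|\dot\beta|^2+\rho+{\sum}'M_j,\qquad \mathcal G_1=a\left(\kappa H+\epsilon X\cdot\dot\beta\right).
\]
Equations (\ref{beta}) and (\ref{qid}), with $q=1$, give
\begin{align*}
a^{-1}\dot{\mathcal G}_1={}&-2|\dot\beta|^2-\tfrac12(\rho+3p)-{\sum}'(j-1)V_j\\
&+\epsilon\left[-2HX\cdot\dot\beta-\tfrac12X\cdot\nabla V+\dot\beta\cdot(\dot\beta\cdot\nabla)X\right].
\end{align*}
For $j\ge2$ we have $L^{-2j}=o(M_1)$, so the first line is at most $-cZ+o(M_1)$. The constraint gives $(V_1)_-\le CZ$ and $H^2\le C(Z+M_1)$. By (\ref{virial}), $X\cdot\nabla V\ge cM_1-CZ$. As in Lemma \ref{lem:G}, it follows that $\dot{\mathcal G}_1\le-c\,a(Z+M_1)$ for small $\epsilon$ and large $t$.

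By (\ref{wald}), $\mathcal G_1\ge c\,aH-C$. Hence $\int a(Z+M_1)\,dt<\infty$ and $\dot a$ is bounded. The conformal time $\int dt/a$ therefore diverges, and Lemma \ref{lem:canyon} applies in that time with $j=1$. We may assume that $\beta_+\to\infty$ and $\beta_-\to0$.

In the canyon, $\partial_+V_1\ge cM_1$. For the other nonzero terms, (C1) gives $\partial_+V_j\ge cM_j-C(Sn)^j$, where $(Sn)^j=o(M_1)$. Thus
\[
\frac{d}{dt}\left(a^3\dot\beta_+\right)\le-c\,a^3\left(M_1+{\sum}'M_j\right).
\]
Since $\beta_+\to\infty$, the decreasing function $a^3\dot\beta_+$ stays positive. It is therefore bounded, and every $a^3V_j$ is absolutely integrable.

Now take $q=3$ in (\ref{qid}):
\[
\kappa\frac{d}{dt}(a^3H)=a^3\sum_j(3-j)V_j+\tfrac32a^3(\rho-p).
\]
Because of the dust, $a^3(\rho-p)$ has a positive lower bound at large $a$. Hence $a^3\ge ct^2$ and $\dot\beta_+\le C/t^2$, contradicting $\beta_+\to\infty$. This completes (i).

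\emph{Step 4: geodesics.}
Let $v_i$ be the frame components of the spatial velocity of a causal geodesic. The quantity $\sum_ia_i^2v_i^2$ is conserved, since it is the sum of the squares of the three Killing charges. The affine length is therefore at least
\[
c\int\left(1+\sum_ia_i^{-2}\right)^{-1/2}dt .
\]
A recurrent solution spends infinite time near its initial data. In a de Sitter end, all $a_i\to\infty$. In both cases the integral diverges in each time direction, which completes (ii).
\end{proof}

The case $\Lambda=0$ extends the closed, dust-filled cyclic universe of \cite{CS} from exact isotropy to almost all Bianchi IX data.

\subsection{Necessity of the assumptions}

The first part of the next result makes precise the failure of the $z=3$ bounce seen in \cite{Bakas,MMK}. It applies in particular to the curvature-squared model analyzed in \cite{CS}.

\begin{proposition}
Let the matter be a massless scalar.

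\emph{(i)} If $z\le3$ and $W_3=a^6V_3$ is bounded below (possibly zero), a non-empty open set of Bianchi IX data reaches a singularity in finite time.

\emph{(ii)} If $z\ge4$ and $\lambda\ge1$, then for any couplings some axisymmetric solutions reach a singularity in finite time.
\end{proposition}

\begin{proof}
In the time $\tau$ the equations are $\beta''=-\frac12\nabla(a^6V)$ and $\kappa\alpha''=\frac12\partial_\alpha(a^6V)$. The constraint only fixes the constant $a^6\rho$. We start with $\alpha'=-v$, where $v$ is large.

(i) Let the initial $(\alpha,\beta,\beta')$ lie in a bounded open set. Then $\rho>0$ for large $v$. Write $a^6V=W_3+Y$, where $Y$ is a finite sum of terms $e^{k\alpha}$ times exponentials in $\beta$, with $k\ge2$. The energy $\mathcal E=|\beta'|^2+W_3$ obeys $\mathcal E'=-\beta'\cdot\nabla Y$.

As long as $\mathcal E\le\mathcal E(0)+1$, the velocity $\beta'$ is bounded independently of $v$. If also $\alpha'\le-v/2$, then $Y$ and its derivatives are $O(e^{-v\tau/2})$. So $\mathcal E$ and $\alpha'$ change by only $O(1/v)$. By continuity, both bounds persist for all $\tau\ge0$.

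(ii) Take $\beta_-\equiv0$ and initially $\beta_+'=(1-1/z)v$. Since $\kappa\ge1$, we again have $\rho>0$ for large $v$. By (\ref{normal}), $a^6V$ is a combination of the exponentials
\[
\exp\left[6\alpha-2k(\alpha+\beta_+)-2l(\alpha+4\beta_+)\right],\qquad k+l\le z .
\]
At the initial velocities each exponent decreases at a rate of at least $4v$. The same continuity argument shows that the velocities change by only $O(1/v)$.

In both cases $a\to0$ exponentially in $\tau$. Hence $t=\int a^3d\tau$ stays finite, while $H$ and $\rho$ diverge.
\end{proof}

\section{Gravitational waves through the bounce}
\label{sec:fluct}

For the model (\ref{model}), the damping of anisotropy extends at linear order to tensor modes of every wavelength. Consider a closed FRW background of radius $r=2a$, and write the spatial metric as $r^2(e^h)_{ij}$ on the unit three-sphere. Let $h_{ij}$ be a transverse traceless harmonic on which $-\Delta=k^2-3$, with $k=3,4,\dots$.

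The volume element is unperturbed. The first-order change of $R^i{}_j$ is $(k^2-1)h^i{}_j/(2r^2)$. The scalar curvature has no first-order change, and its spatial average to second order is $6/r^2-(k^2-1)\langle h_{ij}h^{ij}\rangle/(4r^2)$. The amplitude $h$ of the mode therefore obeys $\ddot h+3H\dot h+\omega_k^2h=0$, with
\begin{equation}
\omega_k^2=\frac{k^2-1}{r^2}+\frac{\ell^6(k^2-1)}{r^8}\left[(k^2-1)(k^2-3)^2+864\gamma\right].
\end{equation}
This is positive for all $k$ and $r$. Thus the term responsible for the bounce introduces no tensor ghost or gradient instability. Furthermore,
\begin{equation}
\frac{d}{dt}\left[r^8\left(\dot h^2+\omega_k^2h^2\right)\right]
=2Hr^8\left[\dot h^2+\frac{3(k^2-1)}{r^2}h^2\right].
\end{equation}
During contraction, the energy density of each mode therefore cannot grow relative to the term $-\gamma\ell^6R^4\propto r^{-8}$.

We make no claim about scalar perturbations. They depend on whether the lapse is projectable, and on couplings that vanish on homogeneous metrics \cite{BPS,MFM}.

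\section{Conclusions}
\label{sec:concl}

We have shown that a polynomial potential with eight spatial derivatives removes the finite-time singularity from every triaxial Bianchi IX universe. The result holds for any initial shear, for matter with $w<5/3$, for an open set of leading couplings, and for arbitrary lower-order couplings. Under the further hypotheses of Theorem \ref{th:cyc}, almost every universe is cyclic when $\Lambda\le0$. When $\Lambda>0$, almost every universe is causally geodesically complete.

The earlier bounces \cite{CS,MMK,MS} occur for restricted initial data. Here the singular solutions are the exceptional ones, since they all lie in the axisymmetric set. In general relativity the same set plays the opposite role: only axisymmetric vacuum Bianchi IX solutions can avoid curvature blow-up \cite{Ringstrom}.

Our results are classical, and they concern homogeneous closed universes with comoving matter. They do not give a curvature bound that is uniform over all solutions. The observers at rest in the preferred foliation have infinite proper time in every triaxial solution, but completeness of all causal geodesics is proved only in the almost-everywhere sense of Theorem \ref{th:cyc}(ii). Whether the same mechanism controls nonlinear inhomogeneous collapse remains open.

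\end{document}
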